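\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{claim}{Claim}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\below}{\sqsubseteq}
\DeclareMathOperator{\Sg}{Sg}

\begin{document}

\title{Weak near unanimity terms in arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an idempotent variety has a weak near unanimity term of arity $n\geq3$ if and only if it contains no nontrivial reduct of a module of prime characteristic dividing $n$. No finiteness is assumed. This extends the Mar\'oti--McKenzie theorem to all varieties, and it gives, for every prime $p$, a weakest idempotent equational condition that fails in all nontrivial modules of characteristic $p$.
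\end{abstract}

\section{Introduction}

This paper determines which algebras, finite or infinite, have a weak near unanimity term of a given arity. The only obstacle turns out to be a module whose characteristic divides the arity. The statement comes first, followed by an account of earlier work and a plan of the proof.

\subsection*{Main result}

A \emph{weak near unanimity term} of arity $n$, or an \emph{$n$--WNU}, is a term $w$ that satisfies $w(x,\dots,x)\approx x$ and
\[
w(y,x,\dots,x)\approx w(x,y,x,\dots,x)\approx\dots\approx w(x,\dots,x,y).
\]

There is one evident reason for such a term not to exist. For a prime $p$, call an algebra a \emph{$p$-module reduct} if its universe carries an abelian group satisfying $px=0$ such that every basic operation has the form $r_1x_1+\dots+r_kx_k$, where the $r_i$ are endomorphisms of the group. In such an algebra all coefficients of an $n$--WNU are equal to a single $r$, and idempotency says that $nr=1$. If $p$ divides $n$, this forces the algebra to be \emph{trivial}, that is, to have one element.

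We show that there is no other reason.

\begin{theorem}\label{thm:main}
Let $\V$ be an idempotent variety and let $n\geq3$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\V$ has an $n$--WNU.
\item[(2)] For each prime $p$ dividing $n$, every $p$-module reduct in $\V$ is trivial.
\end{enumerate}
\end{theorem}

The theorem applies to an arbitrary algebra or variety after passing to its idempotent term operations. It fails for $n=2$, as the two-element majority algebra shows. The following consequences are proved in Section~\ref{sect:equiv}.
\begin{itemize}
\item Among the idempotent equational conditions that fail in every nontrivial module of characteristic $p$ there is a weakest one. It is the $p$--WNU condition for odd $p$, and the $4$--WNU condition for $p=2$.
\item A $k$--WNU implies an $n$--WNU, $n\geq3$, exactly when every prime divisor of $n$ divides $k$. For example, every algebra with a $6$--WNU has a $3$--WNU and a $4$--WNU.
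\item Congruence meet-semidistributive varieties have WNUs of every arity $n\geq3$.
\item If an idempotent linear condition implies an $n$--WNU, $n\geq3$, in finite algebras, then it does so in all algebras.
\end{itemize}

\subsection*{Background}

An algebra or a variety is \emph{Taylor} if it satisfies some idempotent equational condition that cannot be satisfied by projections on a two-element set~\cite{Taylor}. Mar\'oti and McKenzie~\cite{MM} proved that a locally finite variety is Taylor if and only if it has a WNU of some arity, and that it is congruence meet-semidistributive if and only if it has WNUs of all but finitely many arities. These terms became a basic tool in the study of finite algebras. In particular, they mark the boundary in the dichotomy theorem for constraint satisfaction problems~\cite{Bulatov,ZhukCSP}. The Mar\'oti--McKenzie theorem was sharpened by Barto and Kozik~\cite{BK}, who obtained cyclic terms, and by Zhuk~\cite[Theorem 4.13]{ZhukStrong}, who determined the arities of WNUs in a finite idempotent algebra from its essentially unary and affine subquotients. Zhuk's theorem is the finite counterpart of Theorem~\ref{thm:main}. All these proofs use finiteness in an essential way.

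For general algebras the fundamental result is due to Ol\v s\'ak~\cite{Olsak}: there is a weakest nontrivial idempotent equational condition. He also pointed out that the characterizations of finite Taylor algebras do not carry over. The algebra $(\Z;x-y+z)$ is Taylor and has no WNU, and an example of Kazda, presented in~\cite{Olsak}, has a $3$--WNU but neither a Siggers term nor a cyclic term. Later work produced new loop lemmata for infinite algebras~\cite{OlsakLocal}, compared loop conditions of higher width~\cite{GJP}, and simplified the Maltsev condition for congruence meet-semidistributivity~\cite{OlsakSD}. We know of no earlier criterion for the existence of a WNU in a general variety.

Theorem~\ref{thm:main} shows that the two counterexamples are of different kinds. Kazda's example exhibits an implication between equational conditions that holds only under a finiteness assumption. The integers merely have a module quotient in every characteristic, which a finite algebra cannot have. Once the primes are recorded, the theorem on WNUs is true in full generality.

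The proof relies on three published results: Ol\v s\'ak's theorem, his local loop lemma~\cite{OlsakLocal}, and the theorem of Kearnes and Szendrei~\cite{KS} on abelian Taylor algebras. We also take from~\cite{OlsakLocal} the idea of indexing the variables of a star power by words and shifting these words. The families of disjoint shifts that we use are modeled on Rokhlin towers from ergodic theory. The relation generated by the unit tuples is the standard object in this subject, and its endomorphisms were exploited in~\cite{OlsakSD}.

\subsection*{Outline}

An $n$--WNU amounts to a constant tuple in a certain symmetric relation $W$ on the free algebra with two generators. Section~\ref{sect:prelim} sets this up, and Section~\ref{sect:taylor} equips every Taylor algebra with a directed preorder. In Section~\ref{sect:loop} we use the preorder to find a constant tuple in every symmetric relation of arity at least three that is total and connected. The relation $W$ need not have either property. Section~\ref{sect:total} obtains totality on the image of an endomorphism, and Section~\ref{sect:forks} obtains connectivity in a similar way. Together they reduce the problem to the case in which $W$ is the graph of a partial function. In that case a module appears, as shown in Section~\ref{sect:equiv}. Section~\ref{sect:open} lists some questions.

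\section{Preliminaries}\label{sect:prelim}

For basic universal algebra see~\cite{Bergman}. Until the corollaries in Section~\ref{sect:equiv}, $\V$ is an idempotent variety and all algebras belong to $\V$. We write $B\leq\str A$ if $B$ is a subuniverse of $\str A$, and $\Sg(X)$ for the subuniverse generated by $X$. We put $[k]=\{1,\dots,k\}$. Inside a tuple, $a^{(k)}$ stands for $k$ consecutive copies of $a$. Maps are applied to tuples coordinatewise.

Idempotency has the following standard consequences. Congruence classes are subuniverses. If $R\leq\str A\times\str B$ and $a\in A$, then $\{b:(a,b)\in R\}\leq\str B$. A homomorphism defined on a product remains a homomorphism when some coordinates are fixed. Finally, $\Sg(X^k)=\Sg(X)^k$.

A relation $R\leq\str A^k$ is \emph{symmetric} if it is invariant under all permutations of coordinates. It is \emph{total} if every tuple in $A^{k-1}$ extends, by a last entry, to a tuple in $R$. Two tuples are \emph{adjacent} if they differ in at most one coordinate. The words \emph{component} and \emph{connected}, applied to a set of tuples, refer to this adjacency. The components of $R$ are the classes of a congruence, namely the join of the kernels of the projections onto $k-1$ coordinates. In particular, a connected set of tuples generates a connected relation.

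A binary relation is also viewed as a digraph, and a \emph{loop} is an edge $(a,a)$. The \emph{window graph} of $R\leq\str A^k$ is the digraph on $A^{k-1}$ with the edges
\[
(a_1,\dots,a_{k-1})\to(a_2,\dots,a_k),\qquad (a_1,\dots,a_k)\in R.
\]
It is a subuniverse of $(\str A^{k-1})^2$, and it has a loop if and only if $R$ contains a constant tuple. A word of length $l$ over $A$ in which every $k$ consecutive letters (every \emph{window}) form a tuple in $R$ describes a walk of length $l-k+1$.

Let $\str F$ be the free algebra of $\V$ over $\{0,1\}$. We identify $a\in F$ with the binary term operation such that $a=a(0,1)$, and we put $\bar a=a(1,0)$. Let $W_k\leq\str F^k$ be generated by the $k$ \emph{unit tuples}, which have one entry $1$ and all others $0$. By freeness,
\[
\V\text{ has a $k$--WNU}\iff W_k\text{ contains a constant tuple.}
\]
Let $P_k\leq\str F^k$ be generated by the unit tuples together with $(0,\dots,0)$. Both relations are symmetric, $W_k\subseteq P_k$, and $P_k$ is the projection of $W_{k+1}$ onto $k$ coordinates. Inserting an entry $0$ maps $W_k$ into $W_{k+1}$ and $P_k$ into $P_{k+1}$, and deleting any entry maps $P_{k+1}$ into $P_k$. Note that $(a,\bar a)\in W_2$ for all $a\in F$.

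We need a notation for iterated compositions. Let $g$ be a term whose variables are indexed by a finite alphabet $\Sigma$. Its \emph{star power} $g^{*D}$ is the full composition tree of depth $D$ with $g$ at each inner node. The variables of $g^{*D}$ are indexed by $\Sigma^D$, with the first letter referring to the outermost $g$. We give the set $\Sigma^\N$ of sequences $\xi=\xi_1\xi_2\dots$ the compact product topology, and we denote by $S$ the shift that deletes the first letter.

\begin{definition}
A \emph{labeling} is a map $f\colon\Sigma^\N\to A$ that depends only on the first $D$ letters, for some $D$. Its \emph{value} is $\val f_g=g^{*D}(f)$, where $f$ is read as a map on $\Sigma^D$.
\end{definition}

By idempotency, the value does not depend on the choice of $D$, and
\begin{equation}\label{eq:shift}
\val{f\circ S}_g=\val f_g .
\end{equation}
If $f_v(\xi)=f(v\xi)$, then $\val f_g=g^{*D}(v\mapsto\val{f_v}_g)$ for every $D$.

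An \emph{event} is a clopen set $U\subseteq\Sigma^\N$. Its value $\val U_g\in F$ is the value of its indicator function. The values of $k$ pairwise disjoint events form a tuple in $P_k$, and this tuple lies in $W_k$ if the events cover $\Sigma^\N$. If $U$ has value $a$, then its complement has value $\bar a$.

\section{Taylor algebras}\label{sect:taylor}

In Sections~\ref{sect:taylor} to~\ref{sect:forks} the variety $\V$ is assumed to be Taylor. The assumption is used in the following form.

\begin{theorem}[Ol\v s\'ak~\cite{Olsak}]\label{thm:olsak}
An idempotent Taylor variety has a $6$-ary term $t$ satisfying
\[
t(x,y,y,y,x,x)\approx t(y,x,y,x,y,x)\approx t(y,y,x,x,x,y).
\]
\end{theorem}

Fix such a term $t$, and let $e(x,y)$ be the common value of the three expressions. The variables of $t$ are indexed by $[6]$ and those of $e$ by $\{0,1\}$. What matters is that $e(x,y)$ can be written as an application of $t$ with a prescribed one of $x,y$ at a prescribed position.

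\begin{definition}
For elements $a,b$ of an algebra $\str A$, we write $a\below b$ if for every $\xi\in[6]^\N$ there is a labeling $f\colon[6]^\N\to A$ with $f(\xi)=a$ and $\val f_t=b$.
\end{definition}

The relation depends on $\str A$, because all labels must be taken from $A$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(1)] The relation $\below$ is reflexive, transitive, and preserved by homomorphisms. In a finite product it holds if and only if it holds in each coordinate.
\item[(2)] If $a\below b$, then for every sufficiently large $D$ and every $w\in[6]^D$ there is $f_w\colon[6]^D\to A$ with $f_w(w)=a$ and $t^{*D}(f_w)=b$.
\item[(3)] Let $f\colon\{0,1\}^\N\to A$ be a labeling with image $Z$, let $a\in Z$, and let $\xi\in[6]^\N$. Then there is a labeling $f'\colon[6]^\N\to Z$ with $f'(\xi)=a$ and $\val{f'}_t=\val f_e$. In particular, $a\below\val f_e$.
\item[(4)] Every nonempty finite subset of a subuniverse $B\leq\str A$ has an upper bound in $B$.
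\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only transitivity needs an argument. Let $a\below b\below c$ and fix $\xi$. Take $f$ with value $c$ and $f(\xi)=b$, depending on the first $D$ letters. Take $g$ with value $b$ and $g(S^D\xi)=a$. Replace $f$ by $g\circ S^D$ on the sequences that share their first $D$ letters with $\xi$. The value remains $c$, and $\xi$ now has the label $a$.

(2) The open sets $f^{-1}(a)$, where $\val f_t=b$, cover $[6]^\N$. Finitely many of them suffice. Any $D$ will do for which the corresponding labelings depend only on the first $D$ letters.

(3) Read the three argument lists in Theorem~\ref{thm:olsak} as maps $\rho\colon[6]\to\{0,1\}$, with $x=0$ and $y=1$. Each satisfies $t(z_{\rho(1)},\dots,z_{\rho(6)})=e(z_0,z_1)$. Choose $\eta$ with $f(\eta)=a$, and for each $i$ choose one of the three maps, $\rho_i$, with $\rho_i(\xi_i)=\eta_i$. Put $f'(\zeta)=f(\rho_1(\zeta_1)\rho_2(\zeta_2)\dots)$.

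(4) Apply (3) to a labeling whose image is the given set.
\end{proof}

The preorder can be lifted along relations.

\begin{lemma}\label{lem:lift}
Let $R\leq\str A\times\str B$ project onto $A$. If $(a,b)\in R$ and $a\below a'$, then $(a',b')\in R$ for some $b'$ with $b\below b'$.
\end{lemma}

\begin{proof}
Choose a map $\gamma\colon A\to B$ with $\gamma(a)=b$ whose graph lies in $R$. Take $D$ and the maps $f_w$ from Lemma~\ref{lem:order}(2) for $a\below a'$. The finitely many elements $b_w=t^{*D}(\gamma\circ f_w)$ lie in the subuniverse $\{z:(a',z)\in R\}$. Let $b'$ be an upper bound for them in this subuniverse, and let $D'$ be large enough for Lemma~\ref{lem:order}(2) to apply to all the inequalities $b_w\below b'$.

Consider a sequence $\xi$ that begins with $vw$, where $v\in[6]^{D'}$ and $w\in[6]^D$. Write $b'$ as an application of $t^{*D'}$ with $b_w$ at position $v$, and expand this argument as $t^{*D}(\gamma\circ f_w)$. We obtain a labeling with value $b'$ in which $\xi$ has the label $\gamma(f_w(w))=b$.
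\end{proof}

\section{Two loop lemmata}\label{sect:loop}

We start from the following result.

\begin{theorem}[Local loop lemma, Ol\v s\'ak~\cite{OlsakLocal}]\label{thm:local}
Let $G$ be a strongly connected digraph, possibly infinite, with closed walks of all lengths greater than one. Let $g$ be an idempotent $k$-ary operation on its vertices that is compatible with $G$. Suppose that there are vertices $\alpha_{i,j}$, $i,j\in[k]$, such that $\alpha_{i,i}\to g(\alpha_{i,1},\dots,\alpha_{i,k})$ is an edge for every $i$. Then $G$ has a loop.
\end{theorem}

An edge that goes upwards in our preorder supplies the vertices $\alpha_{i,j}$, and it also makes the short closed walks unnecessary.

\begin{lemma}\label{lem:loop}
Let $\str A$ be generated by $X$ and let $G\leq\str A^2$. Assume that
\begin{enumerate}
\item[(1)] the digraph induced on $X$ is strongly connected and has two closed walks of coprime lengths,
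\item[(2)] there is $(a,b)\in G$ with $a\below b$ in $\str A$.
\end{enumerate}
Then $G$ has a loop.
\end{lemma}

\begin{proof}
Let $G^{\circ l}\leq\str A^2$ consist of the pairs joined by a walk of length $l$. By (1), each finite $X_0\subseteq X$ satisfies $X_0^2\subseteq G^{\circ l}$ for all large $l$, and then also $\Sg(X_0)^2\subseteq G^{\circ l}$. Hence any two elements of $A$ are joined by walks of all large lengths.

Suppose that $G$ has no loop. Let $k$ be the largest integer for which there is no closed walk of length $k$. The digraph $G^{\circ k}$ is strongly connected, has closed walks of all lengths greater than one, and has no loop.

Put $a_0=a$ and $a_1=b$. Whenever $(a_{i-1},a_i)\in G$ and $a_{i-1}\below a_i$, Lemma~\ref{lem:lift} provides $a_{i+1}$ with $(a_i,a_{i+1})\in G$ and $a_i\below a_{i+1}$. Thus $(a_0,a_k)\in G^{\circ k}$ and $a_0\below a_k$. Take $D$ and $f_w$ from Lemma~\ref{lem:order}(2) for this inequality. Theorem~\ref{thm:local}, with $g=t^{*D}$ and $\alpha_{w,v}=f_w(v)$, gives a loop in $G^{\circ k}$, a contradiction.
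\end{proof}

The second loop lemma has purely combinatorial assumptions.

\begin{theorem}[Symmetric loop lemma]\label{thm:symmetric}
Let $\str A$ be an idempotent Taylor algebra and let $n\geq3$. Every symmetric, total and connected relation $R\leq\str A^n$ contains a constant tuple.
\end{theorem}

\begin{proof}
We verify the assumptions of Lemma~\ref{lem:loop} for the window graph of $R$, with $X=A^{n-1}$.

If $\tuple u,\tuple v\in R$ are adjacent, then every window of the word $\tuple u\tuple v$ is a cyclic shift of $\tuple u$ or of $\tuple v$. This word therefore describes a walk of length $n$ from $(u_1,\dots,u_{n-1})$ to $(v_1,\dots,v_{n-1})$. Since $R$ is total and connected, any two vertices are joined by a walk of length divisible by $n$. Closing up one edge by such a walk gives a closed walk of length $1$ modulo $n$, and $\tuple u\tuple u$ gives a closed walk of length $n$. This proves (1).

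For (2), we regard $R$ as a subuniverse of $\str A^{n-1}\times\str A$, where the second factor may be any of the $n$ coordinates. Lemma~\ref{lem:lift} then says the following. If we single out one coordinate of a tuple in $R$ and raise any of the other entries with respect to $\below$, we can return to $R$ by raising the entry that was singled out.

Fix $x\in A$, and let $T$ be the symmetric relation formed by the triples $(a,b,c)$ with $(a,b,c,x^{(n-3)})\in R$. Choose $z$ with $(x,x,z)\in T$. Raise $z$ to $d'=e(x,z)$ and compensate in the second coordinate. We get
\[
(x,d,d')\in T,\qquad x\below d,\quad x\below d'.
\]
In $(x,d',d)\in T$, raise $x$ to $d$ and compensate in the third coordinate. This gives $(d,d',a_1)\in T$ with $d\below a_1$. In the same way, raising $x$ to $d'$ in $(d,x,d')\in T$ gives $(d,d',a_2)\in T$ with $d'\below a_2$. For $a=e(a_1,a_2)$ we now have
\[
(d,d',x^{(n-3)},a)\in R,
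\]
and $a$ is an upper bound of all the entries. Raise the first $n-1$ entries to $a$ and compensate in the last. The result is $(a^{(n-1)},b)\in R$ with $a\below b$. The edge $(a^{(n-1)})\to(a^{(n-2)},b)$ satisfies (2).
\end{proof}

\section{Totality}\label{sect:total}

From now on we fix $n\geq3$ and put $m=n-1$ and $W=W_n$. An endomorphism $\psi$ of $\str F$ \emph{preserves} $W$ if $\psi(W)\subseteq W$. By symmetry, this happens exactly when $(\psi(0)^{(m)},\psi(1))\in W$.

The relation $W$ need not be total. For convex combinations on the interval $[0,1]$, it is given by $a_1+\dots+a_n=1$, and only sufficiently small $m$-tuples can be extended. We show that a copy of $\str F$ whose $m$-tuples all extend can always be found.

\begin{theorem}\label{thm:total}
There is an endomorphism $\psi$ of $\str F$ that preserves $W$ and has the property that every tuple in $\psi(F)^m$ extends to a tuple in $W$.
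\end{theorem}

\begin{proof}
It suffices to find $s,s'\in F$ with
\begin{equation}\label{eq:goal}
(s^{(m)},s')\in W\qquad\text{and}\qquad(s^{(m-2)},s'^{(m)})\in P_{2m-2}.
\end{equation}
Indeed, let $\psi(0)=s$ and $\psi(1)=s'$. Then $\psi$ preserves $W$. Up to order, each tuple in $\{s,s'\}^m$ arises from one of the tuples in~\eqref{eq:goal} by deleting entries: from the first if it has at most one entry $s'$, and from the second otherwise. Hence $\psi(F)^m=\Sg(\{s,s'\}^m)\subseteq P_m$, as required.

Let $R\leq\str F^m$ consist of the tuples $(x_1,\dots,x_m)$ for which some $c\in F$ satisfies
\[
(x_1,\dots,x_m,c)\in W\qquad\text{and}\qquad(x_2,\dots,x_{m-1},c^{(m)})\in P_{2m-2}.
\]
A constant tuple in $R$ gives~\eqref{eq:goal}, so we look for a loop in the window graph of $R$.

Call $c\in F$ \emph{small} if $(c^{(m)})\in P_m$. The small elements form a subuniverse containing $0$. Directly from its definition, $R$ contains
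\begin{enumerate}
\item[(a)] every tuple in $W_m$,
\item[(b)] every tuple $(a,0^{(m-2)},b)$ such that $(a,b,c)\in W_3$ for some small $c$.
\end{enumerate}
By~\eqref{eq:shift}, an event $U$ has a small value whenever $U,S^{-1}U,\dots,S^{-(m-1)}U$ are pairwise disjoint. This applies to the set $L\subseteq\{0,1\}^\N$ of sequences that begin with a one followed by $m-1$ zeros. So $\ell=\val L_e$ is small, and $1\below\ell$ by Lemma~\ref{lem:order}(3).

\begin{claim}
The space $[6]^\N$ has a partition into events $C_1,\dots,C_r$ such that every $\val{C_i}_t$ is small.
\end{claim}

Let $\Pi$ be the finite set of sequences $\xi$ with $S^i\xi=\xi$ for some $1\leq i<m$. Choose $D$ such that the members of $\Pi$ have distinct prefixes of length $D$. Let $\xi\in\Pi$ have the prefix $w\in[6]^D$. By Lemma~\ref{lem:order}(3), there is an event $U\subseteq[6]^\N$ with $S^D\xi\in U$ and $\val U_t=\ell$. The event $C_\xi=\{w\zeta:\zeta\in U\}$ contains $\xi$. Its value lies in $\Sg(\{0,\ell\})$, so it is small. The events $C_\xi$ are pairwise disjoint.

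The complement $C$ of their union is clopen and misses $\Pi$. If $\zeta\in C$, then for each $1\leq i<m$ there is $j$ with $\zeta_j\neq\zeta_{j+i}$. Therefore the cylinder $U$ determined by a long enough prefix of $\zeta$ lies in $C$ and satisfies $U\cap S^{-i}U=\emptyset$ for $1\leq i<m$. Such a cylinder has a small value. Finitely many of them cover $C$. Since any two cylinders are nested or disjoint, the maximal ones in this cover partition $C$. The claim is proved.

\smallskip
For $0\leq i\leq r$, put
\[
a_i=\val{C_{i+1}\cup\dots\cup C_r}_t,\qquad \tuple b_i=(a_i,\bar a_i,0^{(m-2)})\in W_m .
\]
Then $a_0=1$, $a_r=0$, and $(\bar a_{i-1},a_i,\val{C_i}_t)\in W_3$. A window of the word $\tuple b_0\tuple b_1\dots\tuple b_r$ is either a cyclic shift of some $\tuple b_i$ or a tuple $(\bar a_{i-1},0^{(m-2)},a_i)$. It lies in $R$ by (a) or (b). The word begins and ends with $(1,0^{(m-2)})$, so it describes a closed walk of length $rm+1$. The word $\tuple b_0\tuple b_0$ contains a closed walk of length $m$ through the same vertex, and this walk visits $(0^{(m-1)})$ and $(0^{(m-2)},1)$.

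Let $X$ be the set of vertices of the two closed walks, and restrict the window graph to $A=\Sg(X)$. Assumption (1) of Lemma~\ref{lem:loop} holds. The map $d\mapsto(0^{(m-2)},\bar d)$ is a homomorphism from $\str F$ to $\str A$, so $1\below\ell$ implies
\[
(0^{(m-1)})\below(0^{(m-2)},\bar\ell)\quad\text{in }\str A.
\]
These two vertices form an edge by (b), because $(0,\bar\ell,\ell)\in W_3$. Thus (2) holds as well, and Lemma~\ref{lem:loop} gives the loop.
\end{proof}

We keep the endomorphism $\psi$ fixed.

\section{Forks}\label{sect:forks}

A pair $(a,a')\in F^2$ is a \emph{fork} if $(a,\tuple c)$ and $(a',\tuple c)$ both lie in $W$ for some $\tuple c\in F^m$. Let $\theta$ be the fully invariant congruence of $\str F$ generated by the forks. As a congruence, it is generated by the pairs $(\pi(a),\pi(a'))$, where $(a,a')$ is a fork and $\pi$ is an endomorphism of $\str F$. Two tuples in the same component of $W$ are $\theta$-related in every coordinate.

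The purpose of this section is to show that a WNU modulo $\theta$ is as good as a WNU.

\begin{theorem}\label{thm:forks}
If some tuple in $W$ has all its entries in one $\theta$-class, then $W$ contains a constant tuple.
\end{theorem}

A fork allows us to change an entry of a tuple only if the remaining entries are suitable. We begin by measuring how suitable they are. For $\tuple a\in F^m$, the tuples in $W$ that extend $\psi(\tuple a)$ exist by Theorem~\ref{thm:total} and are pairwise adjacent. Let $[\tuple a]$ be their component. The map $\tuple a\mapsto[\tuple a]$ is a homomorphism from $\str F^m$ to the algebra of components of $W$. For $\tuple c\in F^{m-1}$ we get a congruence
\[
\lambda_{\tuple c}=\{(a,a')\in F^2:[a,\tuple c]=[a',\tuple c]\}
\]
of $\str F$. We abbreviate $\lambda_{(c,\dots,c)}$ to $\lambda_c$. Permutations of coordinates preserve both $W$ and adjacency, so $\lambda_{\tuple c}$ does not change if $a$ and $a'$ are inserted into $\tuple c$ at another position.

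\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[(1)] If $\tuple c\below\tuple c'$, then $\lambda_{\tuple c}\subseteq\lambda_{\tuple c'}$.
\item[(2)] Every finite subset of a $\theta$-class lies in a $\lambda_h$-class for some $h\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a,a')\in\lambda_{\tuple c}$. Take $D$ and $f_w\colon[6]^D\to F^{m-1}$ from Lemma~\ref{lem:order}(2), so that $f_w(w)=\tuple c$ and $t^{*D}(f_w)=\tuple c'$. For every $g\colon[6]^D\to\{a,a'\}$ and every $w$,
\[
[t^{*D}(g),\tuple c']=t^{*D}\bigl(v\mapsto[g(v),f_w(v)]\bigr).
\]
The right hand side does not depend on $g(w)$. This is true for each $w$, so the left hand side does not depend on $g$ at all. The two constant maps $g$ give $[a,\tuple c']=[a',\tuple c']$.

(2) By (1) and Lemma~\ref{lem:order}(4), the congruences $\lambda_h$ form a directed family, and each $\lambda_{\tuple c}$ is contained in one of them. It is therefore enough to place each generating pair of $\theta$ in some $\lambda_{\tuple c}$.

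Let $(a,c_2,\dots,c_n)$ and $(a',c_2,\dots,c_n)$ be in $W$, and let $\pi$ be an endomorphism. Put $d=\psi\pi(0)$ and $d'=\psi\pi(1)$. By Theorem~\ref{thm:total}, there are $z_0,z_1$ with
\[
(d',d^{(m-1)},z_0)\in W,\qquad(d^{(m)},z_1)\in W.
\]
Let $\pi'$ be the endomorphism with $\pi'(0)=z_0$ and $\pi'(1)=z_1$. The endomorphism of $\str F^n$ that acts by $\psi\pi$ on the first $m$ coordinates and by $\pi'$ on the last sends the unit tuples into $W$, so it sends $W$ into $W$. The images of our two tuples are adjacent. Hence $(\pi(a),\pi(a'))\in\lambda_{\tuple c}$ for $\tuple c=(\pi(c_2),\dots,\pi(c_m))$.
\end{proof}

To use the lemma, we would like the entries of our tuples to lie above $h$. But modifying the entries could call for a larger $h$, and so on without end. The next lemma avoids this regress: it inserts $h$ in such a way that the modified entries are themselves suitable for undoing the modification.

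\begin{lemma}\label{lem:insert}
There are endomorphisms $\varphi_h$ of $\str F$, one for each $h\in F$, that preserve $W$ and have the following properties, where $\beta_h=\varphi_h(0)$.
\begin{enumerate}
\item[(1)] $h\below\beta_h$.
\item[(2)] $(\varphi_h(a),\varphi_0(a))\in\lambda_{\beta_h}$ for every $a\in F$.
\item[(3)] $0\below\varphi_0(0)$ and $0\below\varphi_0(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[2m]$, let $L_i\subseteq\{0,1\}^\N$ be the event that the $i$-th letter is one and the next $2m-1$ letters are zeros. These events are pairwise disjoint, and $L_{i+1}=S^{-1}L_i$. Define the term
\[
\tau(x_1,\dots,x_{2m};z)=\val f_e,\quad\text{where $f=x_i$ on $L_i$ and $f=z$ elsewhere.}
\]
By~\eqref{eq:shift},
\begin{equation}\label{eq:tower}
\tau(x_1,\dots,x_{2m-1},0;0)=\tau(0,x_1,\dots,x_{2m-1};0).
\end{equation}
By Lemma~\ref{lem:order}(3), a value of $\tau$ lies above each of its arguments. We set
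\[
\varphi_h(0)=\beta_h=\tau(\bar h,0^{(m-1)},h,0^{(m-1)};0),\qquad
\varphi_h(1)=\tau(h^{(m)},\bar h^{(m)};1).
\]
For $h=0$, both expressions have an argument $0$, which proves (3).

To see that $\varphi_h$ preserves $W$, apply $\tau$ to the following tuples of $W$, whose unspecified entries are $0$. For $i\in[m]$, argument $i$ has $\bar h$ in coordinate $i$ and $h$ in coordinate $n$, while argument $m+i$ has $h$ in coordinate $i$ and $\bar h$ in coordinate $n$. The last argument is $(0^{(m)},1)$. By~\eqref{eq:tower}, the result is $(\beta_h^{(m)},\varphi_h(1))$.

Put $c=\tau(h,0^{(2m-1)};0)$, so that $h\below c$ and $0\below c$. Let $f$ be the labeling that defines $\beta_h$, and write $\beta_h=e(\val{f_0}_e,\val{f_1}_e)$. The first letter $0$ excludes $L_1$, so $f_0$ equals $h$ on $L_m$ and $0$ elsewhere. Its value is $c$ by~\eqref{eq:tower}. Consequently $c\below\beta_h$. This proves (1), and Lemma~\ref{lem:lambda}(1) gives
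\begin{equation}\label{eq:catalyst}
\lambda_{(c,0^{(m-2)})}\subseteq\lambda_{\beta_h}.
\end{equation}

\begin{claim}
Let $a=\tau(x_1,\dots,x_{2m};z)$, where $i\neq j$, $x_i=1$ and $x_j=0$. Let $a'$ be obtained by replacing $x_i$ by $\bar h$ and $x_j$ by $h$. Then $(a,a')\in\lambda_{\beta_h}$.
\end{claim}

We apply $\tau$ twice to triples in $W_3$, with the following arguments.
\[
\begin{array}{l|ccc}
 & \text{argument }i & \text{argument }j & \text{in place of any other argument }y\\ \hline
\text{first time} & (1,0,0) & (0,h,\bar h) & (y,0,\bar y)\\
\text{second time} & (\bar h,h,0) & (h,0,\bar h) & (y,0,\bar y)
\end{array}
\]
The first coordinates of the results are $a$ and $a'$. Both second coordinates are $c$, by~\eqref{eq:tower}. The third coordinates are computed from identical arguments, so they are equal, say to $b$. Thus $(a,c,0^{(m-2)},b)$ and $(a',c,0^{(m-2)},b)$ are adjacent tuples in $W$, and so are their images under $\psi$. The claim follows from~\eqref{eq:catalyst}.

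One application of the claim, with $(i,j)=(1,m+1)$, turns $\varphi_0(0)$ into $\varphi_h(0)$. The applications with $(i,j)=(m+k,k)$, $k\in[m]$, turn $\varphi_0(1)$ into $\varphi_h(1)$. So (2) holds for both generators of $\str F$, and hence for all $a$.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $Y$ be a nonempty finite subset of a $\theta$-class. There is an endomorphism $\Phi$ of $\str F$ preserving $W$ such that every tuple in $\Phi(Y)^m$ extends to a tuple in $W$, and all such extensions lie in one component of $W$.
\end{lemma}

\begin{proof}
As $\theta$ is fully invariant, $\varphi_0\varphi_0(Y)$ lies in a $\theta$-class. By Lemma~\ref{lem:lambda}(2), it lies in a $\lambda_h$-class for some $h$. Put $\varphi=\varphi_h\varphi_0$. We have $\lambda_h\subseteq\lambda_{\beta_h}$ by Lemmata~\ref{lem:insert}(1) and~\ref{lem:lambda}(1), so Lemma~\ref{lem:insert}(2) shows that $\varphi(Y)$ lies in a $\lambda_{\beta_h}$-class.

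Applying $\varphi_h$ to Lemma~\ref{lem:insert}(3), we get $\beta_h\below\varphi(0)$ and $\beta_h\below\varphi(1)$. Therefore any $a,a'\in\varphi(Y)$ satisfy
\[
[a,\tuple c]=[a',\tuple c]
\]
for all $\tuple c\in\{\varphi(0),\varphi(1)\}^{m-1}$. Both sides are homomorphisms in $\tuple c$, so the equality holds for all $\tuple c\in\varphi(F)^{m-1}$. The same is true with $a,a'$ at any other position. Changing one entry at a time, we conclude that $[\tuple a]$ is the same for all $\tuple a\in\varphi(Y)^m$. The endomorphism $\Phi=\psi\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forks}]
We construct nonempty finite connected sets $Q_i\subseteq W$ such that the set $Y_i$ of all entries of tuples in $Q_i$ lies in a $\theta$-class. Let $Q_0$ consist of the given tuple. Given $Q_i$, take $\Phi_i$ from Lemma~\ref{lem:connect} for $Y_i$. Put into $Q_{i+1}$
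\begin{itemize}
\item all tuples in $\Phi_i(W\cap Y_i^n)$, in particular those in $\Phi_i(Q_i)$,
\item one extension in $W$ of each tuple in $\Phi_i(Y_i)^m$.
\end{itemize}
These finitely many tuples lie in one component of $W$, so we can add finitely many more to make $Q_{i+1}$ connected. Each tuple in $Q_{i+1}$ is connected to a tuple in $\Phi_i(Q_i)$. Hence $Y_{i+1}$ lies in the $\theta$-class that contains $\Phi_i(Y_i)$.

Let $A_i=\Sg(Y_i)$ and $R_i=\Sg(Q_i)\leq\str A_i^n$. Each $R_i$ is connected, and $\Phi_i$ maps $\str A_i$ into $\str A_{i+1}$. By the first item, $\Phi_i$ maps every tuple in $R_i$, and every permutation of such a tuple, into $R_{i+1}$. By the second, every tuple in $\Phi_i(A_i)^m=\Sg(\Phi_i(Y_i)^m)$ extends to a tuple in $R_{i+1}$.

Let $\str A\in\V$ be the direct limit of the algebras $\str A_i$ along the maps $\Phi_i$, and let $R\leq\str A^n$ be the increasing union of the images of the $R_i$. By the last paragraph, $R$ is connected, symmetric and total. Theorem~\ref{thm:symmetric} gives a constant tuple in $R$. It is the image of a tuple in some $R_i$, whose entries become equal at a finite stage $j\geq i$. Thus $R_j\subseteq W$ contains a constant tuple.
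\end{proof}

\section{Equivalent conditions}\label{sect:equiv}

It remains to understand varieties without nontrivial forks. Recall that an algebra is \emph{abelian} if $f(\tuple u,\tuple a)=f(\tuple u,\tuple b)$ implies $f(\tuple v,\tuple a)=f(\tuple v,\tuple b)$ for all term operations $f$ and all tuples $\tuple u,\tuple v,\tuple a,\tuple b$ of suitable lengths.

\begin{theorem}[Kearnes and Szendrei~\cite{KS}]\label{thm:KS}
An abelian algebra in a Taylor variety is a subalgebra of a reduct of an algebra polynomially equivalent to a module.
\end{theorem}

\begin{lemma}\label{lem:module}
Suppose that $\V$ is Taylor, satisfies condition (2) of Theorem~\ref{thm:main}, and has no fork $(a,a')$ with $a\neq a'$. Then $W$ contains a constant tuple.
\end{lemma}

\begin{proof}
Let $B_k=\psi^k(F)$, so that $F=B_0\supseteq B_1\supseteq\cdots$. Every $\tuple a\in B_1^m$ has a unique extension $(\tuple a,\nu(\tuple a))\in W$, and $\nu\colon\str B_1^m\to\str F$ is a homomorphism. Applying $\psi^k$ to these extensions and using uniqueness, we get
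\begin{equation}\label{eq:nu}
(\tuple a,\nu(\tuple a))\in\psi^k(W)\subseteq B_k^n\qquad\text{for all }\tuple a\in B_{k+1}^m .
\end{equation}
Therefore
\[
\mu(a,b,c)=\nu\bigl(\nu(a,c,b^{(m-2)}),b^{(m-1)}\bigr)
\]
defines a homomorphism $\str B_2^3\to\str F$ that maps $B_{k+2}^3$ into $B_k$. The symmetry of $W$ and the uniqueness of extensions give $\mu(a,b,b)=a=\mu(b,b,a)$.

The usual argument for a compatible Maltsev operation now shows that $\str B_2$ is abelian. If $f(\tuple u,\tuple a)=f(\tuple u,\tuple b)$ in $\str B_2$, then
\[
f(\tuple v,\tuple b)=f\bigl(\mu(\tuple v,\tuple u,\tuple u),\mu(\tuple a,\tuple a,\tuple b)\bigr)
=\mu\bigl(f(\tuple v,\tuple a),f(\tuple u,\tuple a),f(\tuple u,\tuple b)\bigr)=f(\tuple v,\tuple a).
\]

By Theorem~\ref{thm:KS}, we may regard $B_2$ as a subset of a module $M$ in such a way that its operations are restrictions of module polynomials. After a translation, the zero of $M$ lies in $B_2$. By idempotency, every term operation of $\str B_2$ then has the form $\sum r_ix_i$, and each $r_i$ maps $B_2$ into itself. Replace $M$ by the additive subgroup generated by $B_2$. The coefficients $r_i$ are now endomorphisms of $M$, they are uniquely determined by the operation, and their sum is $1$.

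Let $K$ be the ring that the coefficients generate. Interpret each basic operation on $K$ by its own coefficients. The resulting algebra satisfies all equations of $\str B_2$, so it lies in $\V$. For a prime $p$ dividing $n$, its quotient $K/pK$ is a $p$-module reduct in $\V$ and is therefore trivial. It follows that $n$ is invertible in $K$.

For $a\in F$, let $\kappa_a\in K$ be the coefficient with $a(x,y)=x+\kappa_a(y-x)$ on $B_2$. Every coefficient of a term operation is of this form, and $\kappa_a\kappa_b=\kappa_{a(0,b)}$. So the $\kappa_a$ generate $K$ as an additive group. Padding with $\kappa_0=0$ where necessary, we can write
\[
n^{-1}=\kappa_{a_0}-\kappa_{a_1}+\kappa_{a_2}-\dots+\kappa_{a_{2l}}.
\]

The generators of $\psi^2(W)$ are permutations of one tuple, so their entries have the same sum $\sigma\in M$. Since the operations are additive and idempotent, the entries of every tuple in $\psi^2(W)$ have the sum $\sigma$. By~\eqref{eq:nu},
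\[
\nu(x_1,\dots,x_m)=\sigma-x_1-\dots-x_m\quad\text{on }B_3,
\]
and consequently $\mu(a,b,c)=a-b+c$ on $B_4$.

Put $k=2l+3$, $s=\psi^k(0)$ and $s'=\psi^k(1)$. Then $ms+s'=\sigma$, and $\psi^k(a)=s+\kappa_a(s'-s)$ for $a\in F$. Consider
\[
b=\psi^k(a_0)-\psi^k(a_1)+\dots+\psi^k(a_{2l})=s+n^{-1}(s'-s).
\]
This element is obtained from elements of $B_k$ by $l$ applications of $\mu$. Each application lowers the index by at most two, so $b\in B_3$. As $nb=ms+s'=\sigma$, we get $\nu(b^{(m)})=\sigma-mb=b$. Hence $(b^{(n)})\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ was shown in the introduction. Assume (2). Then $\V$ is Taylor, since otherwise it would contain the algebra on $\Z_p$ whose basic operations are suitable projections, and this is a nontrivial $p$-module reduct for every $p$.

Suppose that $W$ has no constant tuple. By Zorn's lemma, there is a fully invariant congruence $\alpha$ of $\str F$ that is maximal subject to the requirement that no tuple in $W$ has all its entries in one $\alpha$-class. The equations $a(x,y)\approx b(x,y)$, $(a,b)\in\alpha$, define a subvariety whose free algebra on two generators is $\str F/\alpha$. This subvariety is Taylor, satisfies (2), and has no $n$--WNU, so we may replace $\V$ by it.

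After the replacement, $W$ still has no constant tuple, but it has one modulo every fully invariant congruence other than equality. By Theorem~\ref{thm:forks}, $\theta$ must be the equality relation. Lemma~\ref{lem:module} now gives a constant tuple in $W$, a contradiction.
\end{proof}

In the corollaries, algebras and varieties are not assumed to be idempotent unless this is stated.

\begin{corollary}
Let $p$ be a prime and let $n\geq3$ be a power of $p$. An idempotent equational condition implies the existence of an $n$--WNU if and only if it fails in every nontrivial module of characteristic $p$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the variety defined by the condition.
\end{proof}

\begin{corollary}
For every variety there is a set $\Gamma$ of primes such that, for $n\geq3$, the variety has an $n$--WNU if and only if all prime divisors of $n$ lie in $\Gamma$. Every set of primes occurs. A $k$--WNU, $k\geq2$, implies an $n$--WNU, $n\geq3$, if and only if every prime divisor of $n$ divides $k$.
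\end{corollary}

\begin{proof}
Pass to the idempotent reduct of the variety, and let $\Gamma$ consist of the primes $p$ for which it contains no nontrivial $p$-module reduct. Theorem~\ref{thm:main} gives the first statement, and a $k$--WNU puts all prime divisors of $k$ into $\Gamma$. Conversely, for any set $\Gamma$, the ring $\Z[1/p:p\in\Gamma]$, as a module over itself, has an $n$--WNU exactly when it contains $1/n$.
\end{proof}

\begin{corollary}
A congruence meet-semidistributive variety has an $n$--WNU for every $n\geq3$.
\end{corollary}

\begin{proof}
Meet-semidistributivity is described by an idempotent Maltsev condition (see~\cite{KS,OlsakSD}), so we may assume that the variety is idempotent. It contains no nontrivial $p$-module reduct $\str M$, since the kernels of the three maps $(x,y)\mapsto x,\ y,\ x-y$ would be congruences of $\str M^2$ violating meet-semidistributivity.
\end{proof}

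An equational condition is \emph{linear} if each side of each equation contains at most one occurrence of an operation symbol.

\begin{corollary}
For an idempotent linear condition $\mathcal S$ and $n\geq3$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every algebra satisfying $\mathcal S$ has an $n$--WNU.
\item[(2)] Every finite algebra satisfying $\mathcal S$ has an $n$--WNU.
\item[(3)] $\mathcal S$ fails in $(\Z_p;x-y+z)$ for every prime $p$ dividing $n$.
\end{enumerate}
For finite $\mathcal S$, these statements can be decided by Gaussian elimination.
\end{corollary}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. If (1) fails, then by Theorem~\ref{thm:main} some nontrivial $p$-module reduct $\str M$, with $p$ dividing $n$, is a model of $\mathcal S$. Comparing the coefficients of each variable turns $\mathcal S$, together with idempotency, into a system of linear equations over $\Z$. The system has a solution in the $\Z_p$-vector space of endomorphisms of the group $M$. A linear functional sending the identity to $1$ carries it to a solution in $\Z_p$. Every idempotent linear operation on $\Z_p$ is a term operation of $(\Z_p;x-y+z)$, so (3) fails.
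\end{proof}

Like Taylor's condition~\cite{Taylor,Prime}, the new weakest conditions cannot be assembled from two idempotent conditions that do not imply them. The \emph{join} of two varieties is defined by their equations, taken in disjoint signatures.

\begin{corollary}\label{cor:prime}
Let $n\geq3$ be a prime power. If the join of two idempotent varieties has an $n$--WNU, then one of them has an $n$--WNU.
\end{corollary}

\begin{proof}
Let $n$ be a power of $p$. If neither variety has an $n$--WNU, they contain nontrivial $p$-module reducts $\str M_1$ and $\str M_2$. Let the coefficients of $\str M_i$ act on the $i$-th factor of $M_1\otimes_{\Z_p}M_2$. This gives a nontrivial $p$-module reduct in the join.
\end{proof}

\section{Open problems}\label{sect:open}

Kazda's example shows that WNUs cannot be replaced by cyclic terms in Theorem~\ref{thm:main}. It says nothing about equations in two variables, however. Zhuk~\cite{ZhukXY} proved that a finite algebra with a WNU of odd arity $n$ has an $n$-ary term that is symmetric on all tuples with at most two distinct entries.

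\begin{problem}
Let $n\geq5$ be odd. Does every variety with an $n$--WNU have an idempotent $n$-ary term whose values on $\{x,y\}^n$ are invariant under cyclic shifts of the arguments? Under all permutations?
\end{problem}

The proof of Theorem~\ref{thm:main} gives no useful estimate of the size of the terms.

\begin{problem}
How deep must a $3$--WNU composed from a $3k$--WNU be, as a function of $k$?
\end{problem}

Taylor's condition is prime among all varieties~\cite{Prime}, whereas the tensor product argument above needs idempotency.

\begin{problem}
Does Corollary~\ref{cor:prime} hold for varieties that are not idempotent?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK}
L.~Barto and M.~Kozik.
\newblock Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\newblock {\em Log. Methods Comput. Sci.}, 8(1):1:07, 2012.

\bibitem{Bergman}
C.~Bergman.
\newblock {\em Universal Algebra: Fundamentals and Selected Topics}.
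\newblock CRC Press, 2012.

\bibitem{Prime}
B.~Bodor, G.~Gyenizse, M.~Mar\'oti, and L.~Z\'adori.
\newblock Taylor is prime.
\newblock arXiv:2307.12902.

\bibitem{Bulatov}
A.~A. Bulatov.
\newblock A dichotomy theorem for nonuniform CSPs.
\newblock In {\em Proceedings of FOCS 2017}, pages 319--330.

\bibitem{GJP}
P.~Gillibert, J.~Jonu\v{s}as, and M.~Pinsker.
\newblock Pseudo-loop conditions.
\newblock {\em Bull. Lond. Math. Soc.}, 51, 2019. arXiv:1812.00396.

\bibitem{KS}
K.~A. Kearnes and \'A.~Szendrei.
\newblock The relationship between two commutators.
\newblock {\em Internat. J. Algebra Comput.}, 8(4):497--531, 1998.

\bibitem{MM}
M.~Mar\'oti and R.~McKenzie.
\newblock Existence theorems for weakly symmetric operations.
\newblock {\em Algebra Universalis}, 59(3--4):463--489, 2008.

\bibitem{Olsak}
M.~Ol\v s\'ak.
\newblock The weakest nontrivial idempotent equations.
\newblock {\em Bull. Lond. Math. Soc.}, 49(6):1028--1047, 2017. arXiv:1609.00531.

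\bibitem{OlsakLocal}
M.~Ol\v s\'ak.
\newblock The local loop lemma.
\newblock {\em Algebra Universalis}, 81, 2020. arXiv:1902.08791.

\bibitem{OlsakSD}
M.~Ol\v s\'ak.
\newblock Maltsev conditions for general congruence meet-semidistributive algebras.
\newblock {\em J. Symb. Log.}, 86, 2021. arXiv:1810.03178.

\bibitem{Taylor}
W.~Taylor.
\newblock Varieties obeying homotopy laws.
\newblock {\em Canad. J. Math.}, 29(3):498--527, 1977.

\bibitem{ZhukCSP}
D.~Zhuk.
\newblock A proof of the CSP dichotomy conjecture.
\newblock {\em J. ACM}, 67(5):30, 2020.

\bibitem{ZhukStrong}
D.~Zhuk.
\newblock Strong subalgebras and the constraint satisfaction problem.
\newblock arXiv:2005.00593.

\bibitem{ZhukXY}
D.~Zhuk.
\newblock A simplified proof of the CSP dichotomy conjecture and XY-symmetric operations.
\newblock arXiv:2404.01080.

\end{thebibliography}

\end{document}
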